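# Borel colourings of big Ramsey structures, and the Ramsey sets of Rado graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Galvin–Prikry theorem for every recurrent big Ramsey structure, in a finite language, of a homogeneous structure. For Dobrinen's space of Rado graphs we extend complete Ramseyness from Borel sets to universally Baire sets. We also show that Ellentuck's theorem fails in that space, answering a question of Dobrinen.

## 1. Introduction

Structures are countable and relational. Emb(L,K) is the space of embeddings of L into K, with the topology of pointwise convergence, and Emb(K) = Emb(K,K). A structure is *homogeneous* if every isomorphism between finite substructures extends to an automorphism.

The *big Ramsey degree* of a finite A ⊆ K is the least t such that every finite colouring of Emb(A,K) takes at most t values on g∘Emb(A,K) for some g ∈ Emb(K). An expansion K\* of K is *recurrent* if every copy of K in K contains the range of a member of Emb(K\*). A recurrent expansion is a *big Ramsey structure* if the degree of each A is finite and equals the number of expansions of A that embed in K\*.

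### Previous results

Galvin and Prikry [8] proved that Borel subsets of $[\omega]^\omega$ are Ramsey. Kechris, Pestov and Todorcevic [11] asked for structural analogues. Problem 6.6.1 of [1] asks which homogeneous structures admit generalizations of the Galvin–Prikry or Ellentuck theorems. The best previous results that I know are these.

* Dobrinen [4] proved that Borel sets are completely Ramsey in a space $\mathcal R(R)$ of copies of the Rado graph R.
* Dobrinen [5] proved Galvin–Prikry theorems for binary structures with the property SDAP⁺, and Ellentuck theorems for the rationals and related structures.
* Dobrinen and Zucker [6] treated all finitely constrained binary free amalgamation classes. They proved the Ramsey property for Souslin-measurable colourings of embeddings of the recurrent big Ramsey structures, called diaries. They also obtained an Ellentuck theorem for certain special embeddings, and showed that it fails for some diaries.
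* Todorcevic and Unger [15] gave elementary proofs for spaces of copies of the rationals, indicated a version for the Rado graph, and characterized the Ramsey sets of a fixed embedding type relative to strong subtrees.

All these proofs work with an explicit tree coding.

### New results

Our first theorem needs no coding. It allows any arity and assumes no amalgamation property beyond homogeneity.

**Theorem A.** *Let K be an infinite homogeneous structure and let K\* be a recurrent expansion of K in a finite language. The following are equivalent.*

1. *K\* is a big Ramsey structure for K.*
2. *For every finite or infinite substructure L of K\*, and every Borel colouring of Emb(L,K\*) with finitely many colours, there is g ∈ Emb(K\*) such that g∘Emb(L,K\*) is monochromatic.*

It is known that (1) is equivalent to (2) for finite L; see [6, Proposition 2.7] and [10, §3]. We use this fact. The new assertion is (2) for infinite L, in particular for L = K\*.

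Thus Theorem A settles the Galvin–Prikry part of Problem 6.6.1 for recurrent expansions in finite languages. It applies, for example, to the generic partial order, which lies outside the classes above. The required expansion is given by its diaries; see [2] and the catalogue in [10].

For the space of [4] we go beyond Borel sets. Fix any Rado graph R with vertex set ω. Define the *coding node* $c_n\in 2^n$ by $c_n(m)=1$ iff m and n are adjacent. By the extension property, every node of $2^{<\omega}$ extends to arbitrarily long coding nodes.

Let $\mathcal M$ be the monoid of maps $f:2^{<\omega}\to2^{<\omega}$ for which there are *levels* $l_0<l_1<\cdots$ with
$$|f(s)|=l_{|s|},\qquad f(s)^\frown i\subseteq f(s^\frown i),\qquad f(c_n)=c_{l_n}.$$
The ranges of these maps are the strong Rado coding trees of [4]. The map $f\mapsto\{l_n:n<\omega\}$ identifies $\mathcal M$ homeomorphically with $\mathcal R(R)$.

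Let $\mathcal M_n$ consist of the members of $\mathcal M$ that are the identity on $2^{<n}$. Then $g\mathcal M_n$ corresponds to the members of $\mathcal R(R)$ that lie inside g and have the same first n vertices. These sets form a base of the *Ellentuck topology*. A set X is *completely Ramsey* if for all g and n there is $h\in g\mathcal M_n$ such that $h\mathcal M_n$ is contained in X or disjoint from X.

A set is *universally Baire* [7] if its preimage has the Baire property under every continuous map from a space with a base of regular open sets.

**Theorem B.** *Every universally Baire subset of $\mathcal R(R)$ is completely Ramsey. In particular, so is every analytic set and every Souslin-measurable set.*

This strengthens the Main Theorem of [4], and our proof is independent of it. The trees in $\mathcal R(R)$ are not diaries, since all their nodes split at every coding level.

Question 7.1 of [4] asks whether every set with the Baire property in the Ellentuck topology is Ramsey. The answer is no, for every enumeration of R.

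**Theorem C.** *There is an Ellentuck-open set $O\subseteq\mathcal M$ such that every $g\mathcal M$ meets both O and its complement.*

I do not know whether Theorem A holds for analytic colourings in general. For the classes of [6] and L = K\*, that paper shows that it does.

## 2. Proof of Theorem A

Assume (1), and let the universe of K be ω. We identify m with $\{0,\dots,m-1\}$. For finite b, let $\operatorname{tp}(\bar x/b)$ be the quantifier-free type of $\bar x$ over b **in K\***, including equalities. There are finitely many such types of each length.

Applying the finite case of (2) to each type in turn gives:

**(R)** For every finite colouring χ of $\omega^n$ there is g ∈ Emb(K\*) such that $\chi(g\bar x)$ depends only on $\operatorname{tp}(\bar x)$.

A *copy* is a subset of ω that induces a copy of **K**; it need not be a copy of K\*. For copies Y and Z, write $Z\le_m Y$ if Z ⊆ Y and Z∩m = Y∩m. We work with copies throughout and return to K\* by recurrence at the end.

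### 2.1 Ramsey's theorem over a finite set

**Lemma 1.** *Let Y be a copy, b ⊆ Y finite, and χ a finite colouring of $\omega^n$. There is a copy Z with b ⊆ Z ⊆ Y such that, for $\bar x\in Z^n$, the colour $\chi(\bar x)$ depends only on $\operatorname{tp}(\bar x/b)$.*

*Proof.* Let $M_b$ be the monoid of self-embeddings of K fixing b pointwise. We first show:

(†) For every finite colouring ψ of $\omega^n$ there is $h\in M_b$ such that $\psi(h\bar x)$ depends only on $\operatorname{tp}(\bar x/b)$.

Enumerate b as $\bar b$. For each $\bar a$ in the Aut(K)-orbit of $\bar b$, choose $\sigma_{\bar a}\in\operatorname{Aut}(K)$ sending $\bar a$ to $\bar b$. Colour $(\bar a,\bar x)$ by $\psi(\sigma_{\bar a}\bar x)$, with an extra colour when $\bar a$ is outside the orbit. Take g from (R). By homogeneity $g\bar b$ is in the orbit, and $h=\sigma_{g\bar b}\circ g$ satisfies (†).

Call a finite colouring π of $\omega^n$ *persistent* if π∘h has the same range as π for every $h\in M_b$. In that case each π∘h is also persistent. By (†), the number of values of a persistent colouring is bounded. Choose a persistent π with the largest possible number t of values. After replacing π by a suitable π∘h, we may assume that $\pi(\bar x)$ depends only on $\operatorname{tp}(\bar x/b)$.

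By homogeneity, Y is the range of a member of $M_b$. Among the $h\in M_b$ with range inside Y, choose one for which (χ,π)∘h has the fewest values. This colouring is persistent, so it has at most t values. Its second coordinate already has t values. Hence χ is a function of π on the tuples from Z = ran h. ∎

Taking b = Y∩m gives $Z\le_mY$ on which χ depends only on the type over m.

Let ν(n) be a nondecreasing bound on the number of 1-types over n-element sets. Call a finite set b′ ⊇ b *full over b* if it realizes every quantifier-free 1-type over b of the structure K that is realized in K.

**Lemma 2.** *Let Y be a copy and b ⊆ Y finite.*

* *(a) Y contains a set that is full over b and has size at most ν(|b|).*
* *(b) If each $b_{i+1}$ is full over $b_i$, then $\bigcup_i b_i$ is a copy.*
* *(c) For every d there is a copy Z with b ⊆ Z ⊆ Y and |Z∩d| ≤ ν(|b|).*
* *(d) For l ≥ m, let $\mathcal D_l$ be a family of copies closed under subcopies. Suppose that for every l ≥ m and every copy Y′ ⊆ Y, some $Z\le_lY'$ belongs to $\mathcal D_l$. Then some $Z\le_mY$ belongs to $\mathcal D_l$ for infinitely many l.*

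*Proof.* For (a), use a member of $M_b$ with range Y to choose one realization of each type. Part (b) is the usual back-and-forth argument. For (c), apply Lemma 1 to χ(x) = min(x,d); distinct elements of Z∩d then have distinct types over b.

For (d), put $l_0=m$ and $Y_{-1}=Y$. Choose $Y_i\le_{l_i}Y_{i-1}$ in $\mathcal D_{l_i}$, and then $l_{i+1}>l_i$ such that $Y_i\cap l_{i+1}$ is full over $Y_i\cap l_i$. By (b), $Z=\bigcup_i(Y_i\cap l_i)$ is a copy. It lies inside every $Y_i$, and $Z\le_m Y$. ∎

### 2.2 Cells

Fix an infinite L and identify its universe with ω. Let $\mathcal E(Y)$ be the set of members of Emb(L,K\*) with range in Y. Let r ≥ 2 bound the arities of K\*. The type of a tuple over a set is determined by the types of the r-tuples formed from its entries.

By Lemma 1, fix a copy $Y_*$ such that, for $v\in Y_*$ and $\bar x,\bar y\in Y_*^r$, the truth of
$$\operatorname{tp}(\bar x/v)=\operatorname{tp}(\bar y/v)$$
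depends only on $\operatorname{tp}(v,\bar x,\bar y)$. In the display the parameter set is $v=\{0,\dots,v-1\}$. From now on all copies are subsets of $Y_*$, and $\mathcal E=\mathcal E(Y_*)$.

Two maps $f,f'\in\mathcal E$ lie in the same *m-cell* if $\operatorname{tp}(f\bar a/m)=\operatorname{tp}(f'\bar a/m)$ for all finite tuples $\bar a$ from L. There is only one 0-cell.

**Lemma 3.** *For each m there are finitely many m-cells, and each is clopen in $\mathcal E$.*

*Proof.* For r-tuples from L, put $\bar a\sim\bar a'$ if
$$\operatorname{tp}(f\bar a/f(i))=\operatorname{tp}(f\bar a'/f(i))\quad\text{for all }i\le m.$$
This equivalence relation has finitely many classes. By the choice of $Y_*$, it does not depend on $f\in\mathcal E$.

Since f is injective, f(i) ≥ m for some i ≤ m. So $\operatorname{tp}(f\bar a/m)$ is constant on each class. The m-cell of f is therefore determined by these types for a fixed finite set of representatives. ∎

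For an m-cell P, let S(P) be the set of finite sequences s such that
$$\operatorname{tp}(s/m)=\operatorname{tp}\big((f{\restriction}|s|)/m\big)\quad\text{for }f\in P.$$
These sequences are injective. We do not require them to extend to members of P.

Given $\mathcal F\subseteq\omega^{<\omega}$, say that a copy Z

* *accepts* P if every $f\in P\cap\mathcal E(Z)$ has an initial segment in $\mathcal F$;
* *rejects* P if $\mathcal F\cap S(P)\cap Z^{<\omega}=\emptyset$.

Say that Z *decides* P if it accepts or rejects P. Acceptance and rejection both pass to all subcopies.

### 2.3 Well-founded families

The next proof is a rank induction in the style of Nash-Williams's theorem [13].

**Lemma 4.** *Suppose $\mathcal F$ is contained in a well-founded tree $\mathcal B\subseteq\omega^{<\omega}$. For every m, every m-cell P and every copy Y, some $Z\le_mY$ decides P.*

*Proof.* For f ∈ P, let k be least with f(k) ≥ m. The *stem* $s_P=f{\restriction}k$ does not depend on f, and it is comparable with every member of S(P).

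If $s_P\notin\mathcal B$, every member of $\mathcal F\cap S(P)$ is an initial segment of $s_P$. Then Y accepts P if there is such a member, and rejects P otherwise. For $s_P\in\mathcal B$ we use induction on the rank of $s_P$ in $\mathcal B$.

*Step 1: decide the cells with longer stems.* For l ≥ m, let $\mathcal D_l$ consist of the copies that decide every l-cell Q ⊆ P whose stem has length greater than k. There are finitely many such cells, and the lemma already holds for each. So Lemma 2(d) gives $Z_0\le_mY$ lying in infinitely many $\mathcal D_l$.

Let λ(v) be the least l > max(v,m) with $Z_0\in\mathcal D_l$. For $f\in P\cap\mathcal E(Z_0)$, let $Q_f$ be the λ(f(k))-cell of f. Then $Z_0$ decides $Q_f$.

*Step 2: read $Q_f$ from a bounded initial segment.* By Lemma 1, take $Z_1\le_mZ_0$ on which the truth of
$$\operatorname{tp}(\bar x/\lambda(v))=\operatorname{tp}(\bar y/\lambda(v)),$$
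for r-tuples $\bar x,\bar y$, depends only on $\operatorname{tp}(v,\bar x,\bar y/m)$. If $P\cap\mathcal E(Z_1)$ is empty, then $Z_1$ accepts P. Otherwise fix $f_0$ in this set. Choose N > k so that for each $\bar a\in\omega^r$ there is $\bar a^\circ\in N^r$ for which $f_0\bar a$ and $f_0\bar a^\circ$ have the same type over $\lambda(f_0(k))$. We claim:

(‡) If $s\in S(P)\cap Z_1^{<\omega}$, |s| ≥ N, $f\in P\cap\mathcal E(Z_1)$ and $s{\restriction}N=f{\restriction}N$, then $s\in S(Q_f)$.

Put l = λ(f(k)) = λ(s(k)), and let $\bar a\in|s|^r$. The images of $(k,\bar a,\bar a^\circ)$ under s, f and $f_0$ have the same type over m. By the choice of $Z_1$,
$$\operatorname{tp}(s\bar a/l)=\operatorname{tp}(s\bar a^\circ/l)=\operatorname{tp}(f\bar a^\circ/l)=\operatorname{tp}(f\bar a/l).$$
This proves (‡).

*Step 3: homogenize.* Call an N-tuple *marked* if it equals $f{\restriction}N$ for some $f\in P\cap\mathcal E(Z_1)$ such that $Z_0$ rejects $Q_f$. By finitely many applications of Lemma 1, take $Z\le_mZ_1$ on which the type over m determines whether an N-tuple is marked, and whether a sequence of length at most N belongs to $\mathcal F$.

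Suppose Z does not accept P. Take $f\in P\cap\mathcal E(Z)$ with no initial segment in $\mathcal F$. Then $Z_0$ does not accept $Q_f$, so it rejects $Q_f$, and $f{\restriction}N$ is marked.

Let $s\in S(P)\cap Z^{<\omega}$. If |s| ≤ N, then $s\notin\mathcal F$, because s has the same type over m as $f{\restriction}|s|$. If |s| > N, then $s{\restriction}N$ is marked, say by f′. By (‡), $s\in S(Q_{f'})$. Since $Z_0$ rejects $Q_{f'}$, again $s\notin\mathcal F$. Thus Z rejects P. ∎

### 2.4 Arbitrary families

**Lemma 5.** *The conclusion of Lemma 4 holds for every $\mathcal F\subseteq\omega^{<\omega}$.*

*Proof.* Fix m, P and Y. We may assume $\mathcal F\subseteq S(P)$.

Call $\mathcal G\subseteq\mathcal F$ *small* if every infinite subset of ω has a finite subset that is not contained in the range of any member of $\mathcal G$. Singletons are small, and finite unions of small families are small. Since our sequences are injective, the initial segments of members of a small family form a well-founded tree.

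Call a finite b ⊆ Y *bounded* if some small $\mathcal G$ meets $Z^{<\omega}$ for every copy Z with b ⊆ Z ⊆ Y.

*Claim. If every b′ ⊆ Y that is full over b is bounded, then b is bounded.*

For each such b′ choose a witness $\mathcal G_{b'}$. Put n = ν(ν(|b|)) and
$$\mathcal G=\bigcup_{b'}\{s\in\mathcal G_{b'}:\ s\text{ has at most }n\text{ entries below }\max b'\}.$$
Let Z be a copy with b ⊆ Z ⊆ Y. By Lemma 2(a), choose b′ ⊆ Z full over b with |b′| ≤ ν(|b|). By Lemma 2(c), there is a copy Z′ with b′ ⊆ Z′ ⊆ Z having at most n elements below max b′. Some member of $\mathcal G_{b'}$ has range in Z′, and this member belongs to $\mathcal G$.

To see that $\mathcal G$ is small, let A be infinite and choose d with |A∩d| > n. A member of $\mathcal G$ whose range contains A∩d belongs to some $\mathcal G_{b'}$ with max b′ < d. The union of these finitely many families is small, so some finite $A_0\subseteq A$ is covered by none of its members. Then no member of $\mathcal G$ covers $A_0\cup(A\cap d)$. This proves the claim.

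If Y∩m is bounded, apply Lemma 4 to a witness $\mathcal G$. The resulting $Z\le_mY$ cannot reject P with respect to $\mathcal G$. So it accepts P with respect to $\mathcal G$, and hence with respect to $\mathcal F$.

Otherwise the claim gives unbounded sets $Y\cap m=b_0\subseteq b_1\subseteq\cdots$ in Y, each full over its predecessor. Their union is a copy $Z\le_mY$. If some $s\in\mathcal F$ had range in Z, then {s} would witness that some $b_i$ is bounded. So Z rejects P. ∎

### 2.5 Borel sets

The last step follows Galvin and Prikry [8], as does [4]. Say that $X\subseteq\mathcal E$ is *m-canonical on Z* if, for every m-cell P, the set $P\cap\mathcal E(Z)$ is contained in X or disjoint from X. This property passes to subcopies. Let $\mathcal C$ be the family of sets X such that, for all Y and m, X is m-canonical on some $Z\le_mY$.

If X is open, let $\mathcal F$ consist of the sequences all of whose extensions in $\mathcal E$ lie in X. Applying Lemma 5 to each m-cell in turn shows that $X\in\mathcal C$. Clearly $\mathcal C$ is closed under complements.

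Let $X_0,X_1,\ldots\in\mathcal C$, and fix Y and m. Let $\mathcal D_l$ consist of the copies on which $X_0,\dots,X_l$ are all l-canonical. Lemma 2(d) gives $Z\le_mY$ in infinitely many $\mathcal D_l$. By Lemma 3, each $X_i\cap\mathcal E(Z)$ is clopen in $\mathcal E(Z)$. So $\bigcup_iX_i$ agrees on $\mathcal E(Z)$ with an open set, and is therefore m-canonical on some $Z'\le_mZ$.

Thus $\mathcal C$ contains all Borel sets. Apply this with m = 0 to each colour class in turn. We obtain a copy Z with $\mathcal E(Z)$ monochromatic. By recurrence, some g ∈ Emb(K\*) has range in Z, and then $g\circ\operatorname{Emb}(L,K^*)\subseteq\mathcal E(Z)$. This proves Theorem A. ∎

## 3. Proof of Theorem B

We use idempotent ultrafilters, in the tradition of Galvin–Glazer and Carlson [3], to reduce the theorem to a statement about ultrafilter trees.

### 3.1 Ultrafilter trees

Let $\mathbb T$ be a rooted tree of height ω, with an ultrafilter on the immediate successors of each node. A *large tree with stem σ* is a subtree containing σ in which all nodes are comparable with σ, and every node extending σ keeps an ultrafilter-large set of successors. The branch sets $[\mathbb S]$ of large trees form a clopen base for a topology refining the usual one.

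The following lemma goes back to Louveau [12]; see also [14, Chapter 7].

**Lemma 6.** *If X has the Baire property in this topology, there is a large tree $\mathbb S$ whose stem is the root such that $[\mathbb S]$ is contained in X or disjoint from X.*

*Proof.* Let O be open. Call σ *good* if some large tree with stem σ has all its branches in O. If most successors of σ are good, then so is σ. Hence a node that is not good is the stem of a large tree with no good node above the stem. The branches of that tree avoid O. This proves the dichotomy for open sets at every stem. If O is also dense, every node must be good.

Let $O_0\supseteq O_1\supseteq\cdots$ be dense open sets. For each σ choose a large tree $\mathbb S_\sigma$ with stem σ and $[\mathbb S_\sigma]\subseteq O_{|\sigma|}$. The nodes τ that belong to $\mathbb S_\sigma$ for all σ ⊆ τ form a large tree whose stem is the root and whose branches lie in $\bigcap_nO_n$. So any meagre set can be avoided. Since X differs from an open set by a meagre set, intersecting two large trees finishes the proof. ∎

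### 3.2 Coherent ultrafilters

We use the following form of the Halpern–Läuchli theorem [9]; see [14, Chapter 3].

**(HL)** Let $T_s$, for s in a finite set, be finitely branching rooted trees of height ω without leaves. For every finite colouring of $\bigcup_j\prod_sT_s(j)$ there are j < j′, nodes $x_s\in T_s(j)$ and sets $X_s\subseteq T_s(j')$ such that $\prod_sX_s$ is monochromatic and every immediate successor of $x_s$ has an extension in $X_s$.

Let $\mathrm{Ext}_m$ be the set of maps $u:2^m\to2^l$, for l ≥ m, with s ⊆ u(s) for all s. Write |u| = l.

For $t\in2^m$, a *t-block* is a map $w:2^m\times2\to2^{m'}$, for some m′, such that some $u\in\mathrm{Ext}_m$ satisfies
$$u(t)=c_{|u|},\qquad u(s)^\frown i\subseteq w(s,i)\quad(s\in2^m,\ i<2).$$
The *faces* of w are the maps $s\mapsto w(s,\varepsilon(s))$ for $\varepsilon:2^m\to2$. They belong to $\mathrm{Ext}_m$.

If $u\in\mathrm{Ext}_m$ and w is a u(t)-block, then $(wu)(s,i)=w(u(s),i)$ defines a t-block. Since u is injective, every face of wu is v∘u for some face v of w.

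Call $A\subseteq\mathrm{Ext}_m$ *rich* if, for every $t\in2^m$, it contains all faces of some t-block.

**Lemma 7.** *Every finite partition of $\mathrm{Ext}_m$ has a rich piece.*

*Proof.* Choose $m=k_0<k_1<\cdots$ so that every node of length $k_j$ extends to a coding node of length less than $k_{j+1}$. For $s\in2^m$, let $T_s$ consist of the extensions of s with lengths among the $k_j$. Apply (HL) to get j, $x_s$ and $X_s$.

Given t, choose a coding node $c_l\supseteq x_t$ with $l<k_{j+1}$. Extend each $x_s$ to a node u(s) of length l, with $u(t)=c_l$. Choose $w(s,i)\in X_s$ extending $u(s)^\frown i$. All faces of this t-block lie in $\prod_sX_s$. ∎

By Lemma 7, the set $I_m$ of ultrafilters on $\mathrm{Ext}_m$ all of whose members are rich is nonempty. It is closed in $\beta\mathrm{Ext}_m$. Write $\forall^Ux$ for "for U-most x". On $\prod_m\beta\mathrm{Ext}_m$ define
$$A\in(EF)_m\iff\forall^{E_m}u\ \ \forall^{F_{|u|}}v\quad v\circ u\in A.$$
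This product is associative, and E ↦ EF is continuous for each F.

The compact set $I=\prod_mI_m$ is a subsemigroup. Indeed, let F ∈ I and $A\in(EF)_m$. For some u the set $\{v:v\circ u\in A\}$ is rich. Given t, it contains the faces of a u(t)-block w, so A contains the faces of wu.

By the Ellis–Numakura lemma, a nonempty compact Hausdorff semigroup with continuous right translations has an idempotent. Fix E = EE in I.

For $t\in2^m$, choose an ultrafilter $B_t$ on the t-blocks such that, for every $A\in E_m$, most blocks have all their faces in A. This is possible because the members of $E_m$ are rich. Define another ultrafilter $V_t$ on the t-blocks by
$$C\in V_t\iff\forall^{E_m}u\ \ \forall^{B_{u(t)}}w\quad wu\in C.$$
It has two properties.

**(a)** *If $A\in E_m$, then $V_t$-most blocks have all their faces in A.*

Since E = EE, for most u the set $\{v:v\circ u\in A\}$ belongs to $E_{|u|}$. For such u, $B_{u(t)}$-most w have all their faces in this set. Then all faces of wu lie in A.

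**(b)** *If $C\in V_t$, then $\{w:wu\in C\}\in V_{u(t)}$ for $E_m$-most u.*

Applying E = EE to the definition of $V_t$ gives
$$\forall^{E_m}u\ \ \forall^{E_{|u|}}v\ \ \forall^{B_{v(u(t))}}w\quad (wv)u\in C,$$
which is the assertion.

A *state* is an injection $x:2^k\to2^m$. For an $x(c_k)$-block w, define the state w∗x by
$$(w*x)(s^\frown i)=w(x(s),i).$$
Let $U_x$ be the image of $V_{x(c_k)}$ under w ↦ w∗x. It is an ultrafilter on the set of states.

**Lemma 8.** *Let $x:2^k\to2^m$ be a state, $C\in U_x$, and t any node of $2^m$. For $V_t$-most w, every face u of w satisfies $C\in U_{u\circ x}$.*

*Proof.* We have (w′u)∗x = w′∗(u∘x). So (b), applied at the node $x(c_k)$, gives $\{u:C\in U_{u\circ x}\}\in E_m$. Now apply (a). ∎

### 3.3 Building the homogeneous copy

Fix a universally Baire set $X\subseteq\mathcal M$, a map $g\in\mathcal M$, and n.

Let $\mathbb T$ be the tree of sequences of states $(x_n,\dots,x_k)$ in which $x_n$ is the identity on $2^n$ and each $x_{j+1}$ is $w*x_j$ for some $x_j(c_j)$-block w. Give this node the ultrafilter $U_{x_k}$. A branch $\vec x$ determines a map $\Phi(\vec x)$, equal to the identity on $2^{<n}$, by
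$$\Phi(\vec x)(s)=x_{k+1}(s^\frown0)\wedge x_{k+1}(s^\frown1)\qquad(s\in2^k,\ k\ge n).$$
Here ∧ denotes the longest common initial segment. By the definition of a block, $\Phi(\vec x)\in\mathcal M_n$.

The map $\vec x\mapsto g\circ\Phi(\vec x)$ is continuous. By Lemma 6, there is a large tree $\mathbb S$, whose stem is the root, such that this map sends $[\mathbb S]$ into X or into its complement. For $\sigma\in\mathbb S$, write $C(\sigma)=\{x:\sigma^\frown x\in\mathbb S\}$.

We construct a branch $\vec y=(y_n,y_{n+1},\dots)$ of $\mathbb T$ such that $\Phi(\vec y)\circ e$ is the Φ-image of a branch of $\mathbb S$ for every $e\in\mathcal M_n$. Then $h=g\circ\Phi(\vec y)$ proves the theorem.

Let $e\in\mathcal M_n$ have levels $k_0<k_1<\cdots$. Let $x^e_n$ be the identity on $2^n$, and put
$$x^e_{i+1}(s^\frown\delta)=y_{k_i+1}(e(s)^\frown\delta)\qquad(i\ge n,\ s\in2^i,\ \delta<2).$$
For j ≥ n, let i be least with $k_i\ge j$, and put
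$$\sigma^e_j=(x^e_n,\dots,x^e_i),\qquad z^e_j(s)=y_j(e(s){\restriction}j)\quad(s\in2^i).$$
The map $z^e_j$ is a state, because the nodes e(s), for $s\in 2^i$, have distinct restrictions to j. The pair $(\sigma^e_j,z^e_j)$ is defined once $y_n,\dots,y_j$ are known. It takes only finitely many values as e varies. We maintain, for every e,
$$\sigma^e_j\in\mathbb S\quad\text{and}\quad C(\sigma^e_j)\in U_{z^e_j}.\tag{$*_j$}$$
This holds for j = n, where $\sigma^e_n$ is the root and $y_n=z^e_n$ is the identity.

Assume $(*_j)$, and put $t=y_j(c_j)$. We shall take $y_{j+1}=w*y_j$ for a t-block w. Fix e, with i as above. We check that $V_t$-most w give $(*_{j+1})$ for e.

* **Case $k_i>j$.** Here $\sigma^e_{j+1}=\sigma^e_j$ and $z^e_{j+1}(s)=w(z^e_j(s),e(s)(j))$. Since $z^e_j$ is injective, $z^e_{j+1}=u\circ z^e_j$ for a face u of w. Apply Lemma 8.

* **Case $k_i=j$.** Here $e(c_i)=c_j$, so $z^e_j(c_i)=t$. Also $z^e_{j+1}=x^e_{i+1}=w*z^e_j$. By $(*_j)$, this state belongs to $C(\sigma^e_j)$ for $V_t$-most w. For these w we have $\sigma^e_{j+1}\in\mathbb S$. Since $\mathbb S$ is large, $C(\sigma^e_{j+1})\in U_{z^e_{j+1}}$.

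These requirements on w depend only on the pair $(\sigma^e_j,z^e_j)$ and on the case. So there are finitely many of them, and one w satisfies them all.

This completes the construction. For each e, the sequence $(x^e_i)_{i\ge n}$ is a branch of $\mathbb S$, and its image under Φ is $\Phi(\vec y)\circ e$. This proves Theorem B. ∎

## 4. Proof of Theorem C

Members of $\mathcal M$ preserve meets and reflect inclusion. They can be built one level at a time, as follows. Suppose e is defined on $2^{\le k}$, and prescribe an extension of each node $e(s)^\frown i$, for $s\in 2^k$ and i < 2. Extend the node prescribed for $c_{k+1}$ to a long coding node, and extend the others to the same length. This defines e on $2^{k+1}$, at an arbitrarily high level.

**Lemma 9.** *Let $g\in\mathcal M$ and n ≥ 1.*

* *(a) The set $g\mathcal M_n$ contains $2^{\aleph_0}$ maps h for which the sets $h\mathcal M$ are pairwise disjoint.*
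* *(b) The set $g\mathcal M$ is not covered by fewer than $2^{\aleph_0}$ sets of the form $h\mathcal M_1$ with $h\in\mathcal M$.*

*Proof.* (a) Starting from the identity on $2^{<n}$, build a binary tree of one-level extensions, never using the same new level twice. Its branches give maps $e_x\in\mathcal M_n$, for $x\in2^\omega$, with almost disjoint level sets. The maps $ge_x$ also have almost disjoint level sets, so the sets $ge_x\mathcal M$ are pairwise disjoint.

(b) Fix a nonempty coding node a. The set $\Lambda=\{l:a\not\subseteq c_l\}$ is infinite.

For $p\in2^{<\omega}$ we define $e_p$ on $2^{\le|p|}$, starting with $e_\emptyset(\emptyset)=a$. Given $e_p$ with |p| = k, choose a node $z_p\supseteq e_p(0^k)^\frown0$ whose length is in Λ. For i < 2, extend $e_p$ by one level to $e_{p^\frown i}$ so that
$$z_p{}^\frown i\subseteq e_{p^\frown i}(0^{k+1}).$$
For $x\in2^\omega$, put $e_x=\bigcup_ke_{x\restriction k}\in\mathcal M$. It suffices to show that each $h\mathcal M_1$ contains $ge_x$ for at most one x.

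Suppose it contains $ge_x$ and $ge_y$, where x ≠ y. Then $h(\emptyset)=g(a)$. Put p = x∧y, k = |p| and $l=|z_p|$. The range of h contains
$$ge_x(0^{k+1})\wedge ge_y(0^{k+1})=g(z_p).$$
It therefore contains the coding node of the same length, which is $g(c_l)$. Every node in the range of h extends $h(\emptyset)$, so $g(a)\subseteq g(c_l)$. Thus $a\subseteq c_l$, contradicting l ∈ Λ. ∎

Enumerate all pairs (g,n) with $g\in\mathcal M$ and n ≥ 1 as $(g_\xi,n_\xi)$, for $\xi<2^{\aleph_0}$. We choose $h_\xi$ and $f_\xi$ recursively.

By Lemma 9(a), choose $h_\xi\in g_\xi\mathcal M_{n_\xi}$ such that $h_\xi\mathcal M$ contains no $f_\eta$ with η < ξ. By Lemma 9(b), choose
$$f_\xi\in g_\xi\mathcal M\setminus\bigcup_{\eta\le\xi}h_\eta\mathcal M_1.$$

The set $O=\bigcup_\xi h_\xi\mathcal M_{n_\xi}$ is dense and open in the Ellentuck topology. It contains every $h_\xi$ and no $f_\xi$. Hence every $g\mathcal M$ meets both O and its complement. This proves Theorem C. ∎
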